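# Insertion into Lusztig data for every convex order, in finite type and affine type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwon described the crystal embedding of Young tableaux into Lusztig data for reduced words adapted to a type $A$ quiver with a single sink. We give an insertion algorithm that computes the embedding for every reduced word in every finite type. We then extend it to type $A_{n-1}^{(1)}$, for all $n\ge2$, all levels and all convex orders. There it computes the complete Lusztig datum of a Kleshchev multipartition, including the partitions attached to the imaginary root. Both algorithms are reversible, and they determine the image of the embedding.

## 1. Introduction

Let $\mathfrak g$ be of finite or affine type. A convex order $\prec$ on the positive roots gives a PBW basis, and hence a parametrization of $B(\infty)$ by *Lusztig data*. In finite type, convex orders correspond to reduced words of $w_0$. The problem is to compute the embedding
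$$\psi^\prec_\lambda:\ B(\lambda)\otimes T_{-\lambda}\hookrightarrow B(\infty)\cong\{\text{Lusztig data}\}$$
directly from a tableau model of $B(\lambda)$.

**Previous results.**

* Tableau algorithms are known for special reduced words. In type $A$ these are the standard word (see [CT]) and the single-sink words of Kwon [Kw1, Theorem 5.4]. Kwon [Kw2] treats special families in types $B,C$, and Jang–Kwon [JK] do so in type $D$.
* For an arbitrary reduced word one can use piecewise-linear transition maps [Lu, BFZ, BZ]. One can also use Morier-Genoud's relation between Lusztig data and string data [MG]. Baumann–Gaussent–Kamnitzer [BGK] extended that relation to Kac–Moody algebras. It concerns real roots only.
* In affine type, Allen, Isaac, Moscariello, Muth, Uwase and Walton [A+] constructed in 2026 an explicit isomorphism between Kleshchev multipartitions and affine MV polytopes in type $A_1^{(1)}$. That type has just two convex orders. I know of no solution for $n\ge3$.

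**New results.** Theorem A removes both restrictions in Kwon's theorem: the reduced word and the finite type are arbitrary. Its proof is short, and consists of turning the relation of [MG, BGK] into a local rule on single letters.

Theorem B, the main result, solves the problem in type $A^{(1)}_{n-1}$ for all $n$ and all convex orders. Its key ingredient is a new exchange rule at the imaginary root. In terms of KLR algebras, it converts the Kleshchev label of any simple module into its cuspidal label, and back.

Two further ideas are borrowed. Our "sweep" is the carrier rule of box-ball systems [TM]. The link between quotients of partitions and imaginary modules appears in the theory of RoCK blocks; see [MNSS].

## 2. The algorithms

Apart from $B(\infty)$, a *crystal* means a disjoint union of crystals $B(\lambda)$. We write $e_i,f_i$ for the Kashiwara operators and $u_\lambda$ for the highest weight element of $B(\lambda)$. Tensor products are as in [Kw1]: concatenate the signatures $-^{\varepsilon_i}+^{\varphi_i}$, cancel pairs $+-$, and let $f_i$ change the leftmost surviving $+$.

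For $z$ in a crystal, let $\iota(z)\in B(\infty)$ be its image under the embedding of its component. The map $\iota$ commutes with the $e_i$ and preserves the $\varepsilon_i$. The *Lusztig datum of $z$* is that of $\iota(z)$.

### 2.1. Finite type

Fix a reduced word $(i_1,\dots,i_N)$ of $w_0$. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$, so that $\beta_1\prec\dots\prec\beta_N$. An *alphabet* is a set of one of the following two kinds.

(a) The weights of an irreducible module whose weight spaces are one-dimensional. The $\beta_k$-string through $x$ consists of the letters in $x+\mathbb Z\beta_k$.

(b) The short roots, together with a letter $0_i$ of weight zero for each short simple root $\alpha_i$. In simply-laced type all roots count as short. Strings through roots $x\ne\pm\beta_k$ are as in (a). If $\beta_k$ is short, then $\beta_k,0_{i_k},-\beta_k$ is a string. Every other zero letter is a string by itself.

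An alphabet is the vertex set of a highest weight crystal. Its $i$-strings have the same description, with $(\alpha_i,i)$ in place of $(\beta_k,i_k)$. Every $B(\lambda)$ is a component of a tensor product of alphabets. Kind (a) covers Young tableaux and Kashiwara–Nakashima tableaux, including spin columns [KN]. Kind (b) is needed only for $F_4$ and $E_8$.

**Insertion of a letter $x$ into $c=(c_\beta)\in\mathbb Z_{\ge0}^N$.** For $\beta=\beta_1,\dots,\beta_N$ in turn, apply the following rule.

> $R_\beta$: Let $p$ and $q$ be the numbers of letters above and below $x$ in its $\beta$-string. Put $d=p-\min(c_\beta,q)$. Move $x$ up its string by $d$ steps (down if $d<0$), and add $d$ to $c_\beta$.

The final letter is called the *exit*.

**Theorem A.** *Let $B\cong B(\lambda)$ be a component of a tensor product of $m$ alphabets. Fix any reduced word of $w_0$.*

1. *For $z=x_1\otimes\dots\otimes x_m\in B$, inserting $x_m,\dots,x_1$ successively into $0$ gives $\psi_\lambda^\prec(z)$.*
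2. *The sequence of exits is the same for all $z\in B$.*
3. *Each $R_\beta$ is an involution, so the algorithm can be run backwards. A datum lies in the image of $\psi^\prec_\lambda$ if and only if the backward run with these exits ends at $0$. In that case the run recovers its preimage.*

For $\mathfrak{gl}_n$, write $ab$ for the root $\epsilon_a-\epsilon_b$ with $a<b$. The algorithm becomes the following.

> Read the rows of the tableau from bottom to top, each from left to right. Carry each letter $x$ through the roots $ab$ in order. If $x=b$, increase $c_{ab}$ by one and replace $x$ by $a$. If instead $x=a$ and $c_{ab}>0$, decrease $c_{ab}$ by one and replace $x$ by $b$.

For the order $12,13,\dots,1n,23,\dots$ this is Schensted's row insertion.

*Example.* Take the tableau with rows $111223\,/\,23356\,/\,444\,/\,556\,/\,66$ and the order
$$34,35,24,36,25,14,26,15,23,16,45,13,46,12,56.$$
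The output is $(0,1,1,1,0,2,0,0,1,0,2,1,1,0,2)$. This agrees with the skew RSK computation in [Kw1, §5].

### 2.2. Affine type A

Let $\mathfrak g$ have type $A^{(1)}_{n-1}$, with simple roots indexed by $\mathbb Z/n$.

**Partitions.** A partition $\mu$ of *charge* $s\in\mathbb Z$ is identified with the set
$$X=\{\mu_k-k+1+s:k\ge1\}\subset\mathbb Z .$$
We put $|X|=|\mu|$. Elements of $X$ are *beads*, other integers are *holes*, and residue classes modulo $n$ are *runners*.

Every positive real root has the form $\beta=\alpha_p+\dots+\alpha_{q-1}$ with $p<q$ and $p\not\equiv q \pmod n$. The pairs $(p+kn,q+kn)$, $k\in\mathbb Z$, are the *$\beta$-pairs*. A pair is *removable* if only its larger element is a bead, and *addable* if only its smaller element is a bead. Moving that bead to the other position of the pair removes or adds a rim hook of content $\beta$.

List the $\alpha_i$-pairs in decreasing order, writing $+$ for addable and $-$ for removable. The signature rule makes the partitions of charge $s$ into a crystal. The component of $\varnothing$ is $B(\Lambda_s)$, and it consists of the $n$-regular partitions [MM].

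For $\lambda=\Lambda_{s_1}+\dots+\Lambda_{s_\ell}$, the *Kleshchev multipartitions* form the component $B(\lambda)$ of $\varnothing\otimes\dots\otimes\varnothing$ in $B(\Lambda_{s_1})\otimes\dots\otimes B(\Lambda_{s_\ell})$.

**Orders.** A *convex order* is a total order on the positive real roots and $\delta$ such that the cones spanned by any initial segment and by its complement meet only in $0$. Real roots before $\delta$ are *lower*, and those after $\delta$ are *upper*.

The finite parts of the lower roots form a positive system. Hence there is a unique *runner order* $a_1,\dots,a_n$ with this property: the root of a pair $p<q$, with $p\in a_k$ and $q\in a_j$, is lower exactly when $j<k$.

The *quotient* of $X$ is $\rho(X)=(\rho^1,\dots,\rho^n)$. Here $\rho^j$ is the partition whose parts count, for each bead on $a_j$, the smaller holes on $a_j$. The *core* is obtained by pushing all beads down their runners. A partition is determined by its core and quotient, which can be chosen independently. Moreover
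$$\operatorname{wt}X=\operatorname{wt}(\operatorname{core}X)-|\rho(X)|\,\delta,\qquad \operatorname{wt}(\operatorname{core}X)\in W\Lambda_s ,$$
and a core of charge $s$ is determined by its weight modulo $\delta$.

**Lusztig data.** A datum consists of finitely supported integers $c_\beta\ge0$, indexed by the positive real roots, and partitions $\pi=(\pi^1,\dots,\pi^{n-1})$. The corresponding element of $B(\infty)$ has weight $-\sum c_\beta\beta-|\pi|\delta$. Its *height* is $\sum c_\beta\operatorname{ht}\beta+n|\pi|$.

We normalize the partitions as in [TW]. The partition $\pi^j$ belongs to the chamber coweight separating $a_1,\dots,a_j$ from $a_{j+1},\dots,a_n$. By [MT], the PBW and KLR definitions of these data agree.

**Sweeps.** A *sweep at $\beta$* acts on $(X,c_\beta)$. It visits the $\beta$-pairs one at a time and applies the following rule.

> At a removable pair, move the bead and increase $c_\beta$ by one. At an addable pair with $c_\beta>0$, move the bead and decrease $c_\beta$ by one. Otherwise do nothing.

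An *upward* sweep visits the pairs in increasing order, and a *downward* sweep in decreasing order. Each elementary step is an involution, so the two sweeps are mutually inverse.

**Insertion of $X\in B(\Lambda_s)$ into $(c,\pi)$.** Write $T$ for transposition of partitions.

1. Perform an upward sweep at each lower root, in the order $\prec$. Call the resulting partition $Y$. We will show that $\rho^1(Y)=\varnothing$.
2. Exchange the quotient with the imaginary datum. That is, let $Z$ have the same core as $Y$ and quotient $((\pi^1)^T,\dots,(\pi^{n-1})^T,\varnothing)$, and then replace $\pi$ by $(\rho^2(Y)^T,\dots,\rho^n(Y)^T)$.
3. Starting from $Z$, perform a downward sweep at each upper root, in the order $\prec$. The resulting partition is the *exit*.

The size of the partition plus the height of the datum is conserved. A root of greater height than this number has $c_\beta=0$ and no removable pair, so it acts trivially. The algorithm is therefore finite.

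**Theorem B.** *Let $n\ge2$, and let $\prec$ be any convex order. Insertion is a bijection from $B(\Lambda_s)\times\{\text{data}\}$ to itself. Given $X_k\in B(\Lambda_{s_k})$, insert $X_\ell,\dots,X_1$ successively into the zero datum.*

1. *The result is the Lusztig datum of $X_1\otimes\dots\otimes X_\ell$. In particular, on Kleshchev multipartitions the algorithm computes $\psi^\prec_\lambda$.*
2. *The multipartition is Kleshchev if and only if all exits are empty.*
3. *A datum lies in the image of $\psi_\lambda^\prec$ if and only if the backward run, with empty exits of charges $s_1,\dots,s_\ell$, ends at zero. In that case the run recovers its preimage.*

Theorems A and B also give all transition maps. Choose $\lambda$ with every $\langle\lambda,h_i\rangle$ at least the height of the datum. Then run backwards for one order and forwards for the other.

*Example.* Let $n=3$ and $\lambda=2\Lambda_2$. Take a convex order with runner order $(0,2,1)$, with $\alpha_1$ first, and with $\alpha_0+\alpha_1+\delta\prec\alpha_0+\alpha_2$. Consider $(6,1,1)\otimes(2,1)$.

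Inserting $(2,1)$ gives $Y=(3)$, then $c=0$, $\pi=((1),\varnothing)$, and an empty exit. Inserting $(6,1,1)$ next gives $Y=(5,1,1)$, $Z=(2,1^5)$, and again an empty exit. So the bipartition is Kleshchev. Its datum has $\pi=(\varnothing,(1))$ and nonzero real coordinates
$$c_{\alpha_1}=c_{\alpha_0+\alpha_1+\delta}=c_{\alpha_0+\alpha_2}=1 .$$

## 3. Quoted properties of Lusztig data

Let $*$ be Kashiwara's involution. Recall that $\iota B(\lambda)=\{b:\varepsilon_i^*(b)\le\langle\lambda,h_i\rangle\text{ for all }i\}$ [Ka]. Saito's reflection
$$\sigma_i b=f_i^{\varphi_i^*(b)}(e_i^*)^{\varepsilon_i^*(b)}b$$
is a bijection $\{\varepsilon_i=0\}\to\{\varepsilon_i^*=0\}$ with inverse $*\sigma_i*$. If $\alpha_i$ is first for $\prec$, the *reflected order* is obtained by applying $s_i$ to the other roots and putting $\alpha_i$ last.

The first two properties hold in finite type [Lu, Sai] and in affine type [MT].

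**(L1)** If $\alpha_i$ is first, then $c_{\alpha_i}=\varepsilon_i$, and $f_i$ changes no other part of the datum. If $\alpha_i$ is last, the same holds for $\varepsilon_i^*$ and $f_i^*$.

**(L2)** Suppose $\alpha_i$ is first and $\varepsilon_i(b)=0$. For the reflected order, $\sigma_ib$ has coordinate $c_\beta(b)$ at $s_i\beta$ for each $\beta\neq\alpha_i$, and it has the same $\pi$.

The remaining properties concern type $A^{(1)}_{n-1}$.

**(L3)** ([TW, Theorem B], together with the definition of rank two polytopes in [BDKT].) For fixed $b$, the partition $\pi^j(b)$ depends only on the set $\{a_1,\dots,a_j\}$. If $a_j$ and $a_{j+1}$ are interchanged, the two resulting partitions $\pi^j(b)$ are equal, or one is obtained from the other by deleting one part.

**(L4)** ([LV], [TW, §§2–3], [Kl].) The simple graded KLR modules over $\mathbb C$, up to shift, are modules $L(b)$ indexed by $b\in B(\infty)$. We read words so that $e_i$ (respectively $e_i^*$) takes the socle of the restriction removing a first (respectively last) letter $i$. Reversal of words takes $L(b)$ to $L(b^*)$.

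If $b$ has datum $(c,\pi)$, then $L(b)$ is the head of an induction product taken in the order $\prec$. The factors are simple modules of weights $c_\beta\beta$ and a simple module $L(\pi)$ of weight $|\pi|\delta$. For fixed $\prec$, the module $L(\pi)$ depends only on $\pi$ and determines $\pi$. In the factor at a root $\gamma$, real or imaginary, the weight of every prefix of a word is a sum of roots $\succeq\gamma$. The weight of every suffix is a sum of roots $\preceq\gamma$.

An order is *one-row* if every lower root has finitely many predecessors and every upper root has finitely many successors. Its lower roots are then $\beta_k=w_{k-1}\alpha_{i_k}$, in increasing order, for an infinite reduced word with prefixes $w_k=s_{i_1}\cdots s_{i_k}$.

**(L5)** ([MT].) Given $\prec$ and $H$, some one-row order agrees with $\prec$ on the roots of height at most $H$ and assigns the same data to the elements of height at most $H$.

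**Conjugate data.** Define the *conjugate datum* of $b$ for $\prec$ to be the datum of $b^*$ for the opposite order, with the $n-1$ partitions listed in reverse. Properties (L1)–(L5) are invariant under this replacement. Everything we deduce from them therefore also holds for conjugate data.

## 4. The real roots, and the proof of Theorem A

In this section $\prec$ is either an order in finite type or a one-row order. Let $\prec_k$ be the order obtained by reflecting $k$ times. For $z$ in a crystal, put $z_0=z$ and $z_k=f_{i_k}^{\max}z_{k-1}$.

The real-root part of the next lemma is the relation of [MG, BGK]. We include a proof, which also tracks $\pi$.

**Lemma 1.** *We have $c_{\beta_k}(z)=\varepsilon_{i_k}(z_{k-1})$. For the order $\prec_k$, the element $z_k$ has coordinate $c_\beta(z)$ at $w_k^{-1}\beta$ for every real $\beta\succ\beta_k$. In affine type its imaginary part is $\pi(z)$.*

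*Proof.* By induction it suffices to treat $k=1$. Put $i=i_1$. By (L1), the first assertion holds, and for the rest we may assume $\varepsilon_i(z)=0$.

Let $z\in B(\lambda)$, and put
$$b=\iota(z),\qquad m=\varepsilon_i^*(b),\qquad b_0=(e_i^*)^mb,\qquad r=\langle\operatorname{wt}b_0,h_i\rangle .$$
Kashiwara's embedding $B(\infty)\to B(\infty)\otimes B_i$ [Ka] sends $b$ to $b_0\otimes b_i(-m)$. Since $\varepsilon_i(b)=0$, we get $\varphi_i(b_0)=r\ge m$. So the first $r-m$ applications of $f_i$ act on the left factor, and all later ones act on the right factor. Now
$$\varphi_i(z)=\langle\lambda,h_i\rangle+r-2m\ \ge\ r-m=\varphi_i^*(b).$$
Therefore $(e_i^*)^{\max}\iota(z_1)=f_i^{r-m}b_0=\sigma_ib$. Apply (L2), and then (L1) for the last root. ∎

Let $W$ act on an alphabet through its action on weights, fixing each $0_i$. In affine type, let $s_i$ act on $\mathbb Z$, and hence on partitions, by interchanging $p$ and $p+1$ for all $p\equiv i$. In that case write $R_\beta$ for the upward sweep.

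**Lemma 2.** *Let $x$ be a letter, or a charged partition in affine type. Let $t$ be any element of a crystal. Then $(x\otimes t)_k=x^{(k)}\otimes t_k$ for some $x^{(k)}$ in the component of $x$. With $y_k=w_kx^{(k)}$, we have*
$$R_{\beta_k}\big(y_{k-1},\,c_{\beta_k}(t)\big)=\big(y_k,\,c_{\beta_k}(x\otimes t)\big).$$

*Proof.* The signature rule gives $f_i^{\max}(x\otimes t)=x'\otimes f_i^{\max}t$, with $x'$ in the $i$-string of $x$. This proves the first assertion. We claim that
$$R_{\alpha_i}(x,\varepsilon_i(t))=(s_ix',\varepsilon_i(x\otimes t)).\tag{1}$$
Put $c=\varepsilon_i(t)$.

Suppose $x$ is a letter with signature $-^p+^q$. Exactly $m=\min(c,q)$ of its pluses cancel. So $\varepsilon_i(x\otimes t)=c+p-m$, and $x'$ has $m$ letters below it. Since $s_i$ reverses the string, $s_ix'$ lies $p-m$ steps above $x$. This proves (1) for letters.

Suppose $x$ is a partition. The upward sweep reads its signature from right to left, with the counter starting at $c$. The counter records the minus signs not yet cancelled, so it ends at $\varepsilon_i(x\otimes t)$. The sweep switches every sign of $x$ except the surviving pluses. Passing from $x$ to $x'$ switches exactly those pluses, and $s_i$ switches all signs. This proves (1) for partitions.

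Apply (1) to $x^{(k-1)}\otimes t_{k-1}$ with $i=i_k$. The element $w_{k-1}$ carries $i_k$-strings to $\beta_k$-strings and $\alpha_{i_k}$-pairs to $\beta_k$-pairs, preserving their order. Transporting (1) by $w_{k-1}$ and using Lemma 1 gives the formula. ∎

**Proof of Theorem A.** By Lemma 2, inserting $x$ into the datum of $t$ gives the datum of $x\otimes t$. Part 1 follows by induction, starting from the trivial crystal.

Let $\operatorname{hw}(z)=\operatorname{wt}z+\sum c_\beta(z)\beta$ be the highest weight of the component of $z$. Each $R_\beta$ conserves $\operatorname{wt}x-c_\beta\beta$, so the exit has weight $\operatorname{hw}(x\otimes t)-\operatorname{hw}(t)$.

By Lemma 2 the exit is $w_0x^{(N)}$. Here $x^{(N)}$ is the first factor of $(x\otimes t)_N$, which is the lowest weight element of the component of $x\otimes t$. Thus the exit depends only on that component. A Kashiwara operator keeps every suffix of a word in its component, so part 2 follows.

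Put $m=\min(c,q)$. The rule $R_\beta$ sends $(p,q,c)$ to $(m,\ q+p-m,\ c+p-m)$. The minimum of the last two entries is $p$, so $R_\beta$ is an involution.

If a datum is in the image, the backward run therefore recovers its preimage and ends at $0$. Conversely, suppose the backward run ends at $0$. It produces a word with the given datum. The highest weight of its component is the sum of the weights of the exits, which is $\lambda$. So the datum is in the image of $\psi_\lambda^\prec$. ∎

## 5. A symmetry

From now on $\mathfrak g$ has type $A^{(1)}_{n-1}$, and $\Lambda=\Lambda_s$. We identify each $B(\mu)$, as a set, with its image in $B(\infty)$.

Let $x\in B(\Lambda)$ and $b\in B(\infty)$, and choose $\mu$ with $b\in B(\mu)$. Let $u_\Lambda\otimes b_0$ be the highest weight element of the component of $x\otimes b$. Since $\varepsilon_i(b_0)\le\langle\Lambda,h_i\rangle$, the element $y=b_0^*$ lies in $B(\Lambda)$. Define
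$$\Phi(x,b)=(y,b'),\qquad b'=\iota(x\otimes b).$$
This is independent of $\mu$, because the action of $e_i$ on $x\otimes b$ is decided by $\varphi_i(x)$ and $\varepsilon_i(b)$. Taking weights in $B(\Lambda)\times B(\infty)$, we have
$$\operatorname{wt}x+\operatorname{wt}b=\operatorname{wt}y+\operatorname{wt}b'.\tag{2}$$
Our goal is to show that insertion computes $\Phi$.

**Lemma 3.** *If $\Phi(x,b)=(y,b')$, then $\Phi(y,b'^*)=(x,b^*)$. Consequently $\Phi$ is bijective, and $x$ is obtained from $b'$ by a sequence of operators $e_i^*$.*

*Proof.* The Kamnitzer–Tingley commutor $\gamma_{U,V}:U\otimes V\to V\otimes U$ is the natural isomorphism given on highest weight elements by $u_\nu\otimes v\mapsto u_\mu\otimes v^*$ for $v\in B(\mu)$. It satisfies $\gamma_{V,U}\gamma_{U,V}=1$. Savage [Sav] proved the cactus relation for all symmetrizable Kac–Moody algebras:
$$\gamma_{U,V'\otimes V}(1\otimes\gamma_{V,V'})=\gamma_{V\otimes U,V'}(\gamma_{U,V}\otimes1).$$
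Call this map $S_{U,V,V'}$. By naturality it also equals $(\gamma_{V,V'}\otimes1)\gamma_{U,V\otimes V'}$. Hence $S_{V',V,U}S_{U,V,V'}=1$.

For large $\nu$, the element $u_\nu\otimes x\otimes b$ is highest weight. The last expression for $S$ sends it along
$$u_\nu\otimes x\otimes b\ \mapsto\ u_\Lambda\otimes b_0\otimes b'^*\ \mapsto\ u_\mu\otimes y\otimes b'^* .$$
Repeating the computation must return the original element. This proves the identity.

In particular, $u_\Lambda\otimes x^*$ is the highest weight element above $y\otimes b'^*$. So $x^*$ is obtained from $b'^*$ by operators $e_i$. ∎

## 6. The imaginary part of a single partition

Given a runner order, let $j(p)$ be the index of the runner containing $p$. Define a linear form by $h(\alpha_p)=j(p+1)-j(p)$. It is negative on lower roots, zero on $\delta$, and positive on upper roots.

Let $\kappa$ be a generic linear form that is positive on the simple roots. Ordering the roots by $h/\kappa$ gives a one-row convex order with the given runner order. Any prescribed lower simple root $\alpha_i$ can be made first by taking $\kappa(\alpha_i)$ small. All orders in this section are one-row.

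Call $X$ *stable* if no lower root has a removable pair in $X$. Equivalently, for $j<k$, every hole on $a_k$ is larger than every bead on $a_j$. Say that an element *has no lower data* if $c_\beta=0$ for all lower $\beta$. A stable partition has no lower data, by Lemma 2 with $t$ trivial.

**Lemma 4.** *Apply Step 1 to a charged partition $X$ and the datum of an element $t$, obtaining $Y$. For large $k$, the following hold with respect to $\prec_k$:*

* *$X^{(k)}$ is stable and has quotient $\rho(Y)$;*
* *$X^{(k)}\otimes t_k$ has no lower data, and its imaginary part is $\pi(X\otimes t)$.*

*Moreover, $X$ is $n$-regular if and only if $\rho^1(Y)=\varnothing$.*

*Proof.* For large $k$, Lemma 2 gives $X^{(k)}=w_k^{-1}Y$, and $Y$ has no removable $\beta_m$-pair with $m>k$. The lower roots of $\prec_k$ are the $w_k^{-1}\beta_m$ with $m>k$, and its runner order is $(w_k^{-1}a_j)_j$. This gives the first assertion. The second follows from Lemma 1, since data have finite support.

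The partitions $X$ and $X^{(k)}$ lie in the same component. So it suffices to prove the last assertion for a stable partition and its own quotient. A partition fails to be $n$-regular exactly when some hole $p$ is followed by beads at $p+1,\dots,p+n$. In that case stability forces $p\in a_1$, so $\rho^1\ne\varnothing$. Conversely, if $\rho^1\ne\varnothing$, there is a hole $p\in a_1$ with a bead at $p+n$. Stability forces all positions between them to be beads. ∎

**Lemma 5.**

1. *Suppose $a,b\in B(\infty)$ have no lower data, and $a$ is obtained from $b$ by operators $e_i^*$. Then $|\pi(a)|\le|\pi(b)|$, with equality only if $\pi(a)=\pi(b)$.*
2. *If $X\in B(\Lambda)$ is stable, then $|\pi(X)|=|\rho(X)|$.*

*Proof.* For a KLR module $M$, let $\operatorname{Res}_dM$ be the sum of the word spaces whose words have a prefix of weight $d\delta$. We regard it as a module over the KLR algebra of weight $d\delta$.

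Let $b$ have no lower data, and put $\pi=\pi(b)$. By (L4), $L(b)$ is a quotient of $L(\pi)\circ M$, where $M$ is the product of the upper factors. The form $h$ is nonnegative on prefixes of words of $L(\pi)$. It is positive on nonempty prefixes of words of $M$. So a prefix of weight $d\delta$ of a shuffle of such words contains no letter from $M$.

The shuffle formula for characters now shows that $\operatorname{Res}_d(L(\pi)\circ M)$ vanishes for $d>|\pi|$ and equals $L(\pi)\boxtimes M$ for $d=|\pi|$. Exactness of restriction and Frobenius reciprocity give:

> $(\dagger)$ $\operatorname{Res}_dL(b)=0$ for $d>|\pi|$, and $\operatorname{Res}_{|\pi|}L(b)$ is a nonzero direct sum of copies of $L(\pi)$.

In part 1, $L(a)$ embeds in the restriction of $L(b)$ to the initial strands. So $\operatorname{Res}_{|\pi(a)|}L(b)$ contains $L(\pi(a))$. Now apply $(\dagger)$.

For part 2, write $\operatorname{wt}X=\nu-d\delta$ with $\nu\in W\Lambda$ and $d=|\rho(X)|$. By cyclotomic categorification [KK, LV], the classes of the $L(b)$ with $b\in B(\Lambda)$ form a basis of $V(\Lambda)$. The raising Chevalley generators act by the restrictions removing a first letter. Let $v\neq0$ be the class of $L(X)$.

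By $(\dagger)$, $|\pi(X)|$ is the largest $m$ with $U(\mathfrak n^+)_{m\delta}\,v\ne0$. No $\nu+k\delta$ with $k>0$ is a weight of $V(\Lambda)$, so $m\le d$.

By [FK], $\bigoplus_{k\ge0} V(\Lambda)_{\nu-k\delta}$ is an irreducible Fock module for the homogeneous Heisenberg subalgebra. The positive half of that subalgebra lies in $\mathfrak n^+$ and acts on this polynomial ring by partial derivatives. So some element of $U(\mathfrak n^+)_{d\delta}$ does not kill $v$, and $m=d$. ∎

For a tuple $\rho=(\varnothing,\rho^2,\dots,\rho^n)$, put $\widehat\rho=((\rho^2)^T,\dots,(\rho^n)^T)$.

**Proposition 6.** *If $X\in B(\Lambda)$ is stable, then $\pi(X)=\widehat{\rho(X)}$.*

*Proof.* By (L3), $\pi(X)$ depends only on $X$ and the runner order $C$.

*First we show that it depends only on the tuple $\rho(X)$.* Let $\alpha_i$ be lower for $C$. Stability gives $f_i^{\max}X=s_iX$, and $s_iX$ is stable for $s_iC$. Lemma 1, for an order with $\alpha_i$ first, shows that $(C,X)$ and $(s_iC,s_iX)$ have the same $\pi$. By induction on length, so do $(C,X)$ and $(uC,uX)$ whenever every positive root made negative by $u\in W$ is lower for $C$.

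Now let $(C,X)$ and $(C',X')$ be stable pairs of charge $s$ with the same quotient. Translate each runner $a_j$ onto $a_j'$ so that the beads match. This defines a periodic permutation $g$ of $\mathbb Z$ with $g(C,X)=(C',X')$. It preserves charge, so $g\in W$.

Let $\tau\in W$ translate $a_j$ by $nM(2j-n-1)$, where $M$ is a positive integer. Every positive root made negative by $\tau$ is lower for $C$. Since $g$ moves integers by a bounded amount, for large $M$ every positive root made negative by $\tau g^{-1}$ is lower for $C'$. Both pairs therefore have the same $\pi$ as $(\tau C,\tau X)$.

Write this common value as $\theta(\rho)$. By Lemma 5(2), $|\theta(\rho)|=|\rho|$. By Lemma 4 with $t$ trivial, every $X\in B(\Lambda)$, stable or not, satisfies
$$\pi(X)=\theta(\rho(Y)),\tag{3}$$
where $Y$ is the result of Step 1 applied to $X$ and the zero datum.

*Now we show $\theta(\rho)=\widehat\rho$ by induction on $|\rho|$.* The case $|\rho|=0$ is clear. Otherwise choose $j$ with $\rho^j=\varnothing\ne\rho^{j+1}$, and let $r$ be the number of parts of $\rho^{j+1}$.

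Choose a runner order with $a_{j+1}=a_j+1$. Place the beads on these two runners so that the largest bead on $a_j$ is some $p$ and the smallest hole on $a_{j+1}$ is $p+1$. Shift the bead patterns on earlier runners far down, and those on later runners far up. This gives a stable $X$ with quotient $\rho$. After translating $X$ and the runners together, we may assume it has charge $s$. It lies in $B(\Lambda)$ by Lemma 4.

Interchange $a_j$ and $a_{j+1}$, and take a convex order of this new type with $\alpha_p$ first. Apply Step 1 to $X$ and the zero datum. The first sweep passes the addable pair $(p,p+1)$ with counter zero. It then moves each of the $r$ beads above $p+1$ on $a_{j+1}$ down by one, onto $a_j$.

The resulting partition is stable for the new runner order. Indeed, all beads on $a_{j+1}$ are now below $p$, while all holes on $a_j$ are above $p$. The conditions involving other runners persist, because each new hole is above the old hole $p+1$, and each new bead is below an old bead of $a_{j+1}$. So all later sweeps are trivial.

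The quotient $\rho'$ of the result, read in the new runner order, is $\rho$ with the first column of $\rho^{j+1}$ deleted. By (3) and induction, the imaginary part of $X$ for the new order is $\widehat{\rho'}$.

For the old order the imaginary part is $\theta(\rho)$, whose size is larger by $r$. By (L3), $\theta(\rho)$ is obtained from $\widehat{\rho'}$ by adding a part $r$ to the $j$th partition. The result is $\widehat\rho$. ∎

## 7. The exchange rule, and the proof of Theorem B

**Proposition 7.** *Let $\prec$ be one-row, and let $\Phi(X,b)=(y,b')$. Apply Step 1 to $X$ and the datum of $b$, obtaining $Y$. Then the new lower coordinates are those of $b'$, we have $\rho^1(Y)=\varnothing$, and*
$$\pi(b')=\widehat{\rho(Y)}.$$

*Proof.* The first two assertions follow from Lemmas 2 and 4.

Write $b=\iota(t)$ and take $k$ large. By Lemma 3, $X^{(k)}$ is obtained from $\iota(X^{(k)}\otimes t_k)$ by operators $e_i^*$. By Lemma 4 and Proposition 6, neither element has lower data for $\prec_k$, and their imaginary parts are $\widehat{\rho(Y)}$ and $\pi(b')$ respectively. Lemma 5(1) gives
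$$|\rho(Y)|\le|\pi(b')|,\tag{4}$$
and it shows that equality in (4) implies the proposition.

We prove equality by summing (4) over the finite set
$$E=\{(X,b)\in B(\Lambda)\times B(\infty):|X|+\operatorname{ht}b=H\}.$$
By Lemma 3 and (2), $\Phi$ permutes $E$. Hence
$$\sum_E|\pi(b')|=\sum_E|\pi(b)|.$$

Sweeps are invertible on arbitrary partitions. By the last assertion of Lemma 4, Step 1 is therefore a bijection from $E$ to the set of all triples $(Y,c,\pi)$ of total size $H$ in which $Y$ has charge $s$ and $\rho^1(Y)=\varnothing$. It leaves $\pi=\pi(b)$ unchanged.

This set of triples has an involution: keep $c$ and the core of $Y$, and interchange $(\rho^2,\dots,\rho^n)$ with $(\pi^1,\dots,\pi^{n-1})$. Hence
$$\sum_E|\rho(Y)|=\sum_E|\pi(b)|.$$
The two sides of (4) have the same sum over $E$, so (4) is always an equality. ∎

**Proof of Theorem B.** Let $\Phi(X,b)=(y,b')$, and let $(c,\pi)$ and $(c',\pi')$ be the data of $b$ and $b'$. We claim that inserting $X$ into $(c,\pi)$ gives $(c',\pi')$ with exit $y$.

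Put $H=\max(n,|X|+\operatorname{ht}b)$. The algorithm depends only on the order of the roots of height at most $H$, and both $b$ and $b'$ have height at most $H$. By (L5) we may assume that $\prec$ is one-row. Proposition 7 then shows that Steps 1 and 2 produce the lower coordinates of $c'$ and the tuple $\pi'$.

By Lemma 3, $\Phi(y,b'^*)=(X,b^*)$. Apply Proposition 7 to this identity, using conjugate data and the opposite order, whose runner order is $a_n,\dots,a_1$. It says that upward sweeps at the upper roots of $\prec$, taken in decreasing order, send
$$(y,\ c'_{\rm upper})\ \longmapsto\ (Z',\ c_{\rm upper}).\tag{5}$$
It also says that, in the original runner order,
$$\rho(Z')=((\pi^1)^T,\dots,(\pi^{n-1})^T,\varnothing).$$

Conservation of weight under sweeps gives
$$\operatorname{wt}Y=\operatorname{wt}X+\sum_{\beta\prec\delta}(c'_\beta-c_\beta)\beta,\qquad
\operatorname{wt}Z'=\operatorname{wt}y-\sum_{\beta\succ\delta}(c'_\beta-c_\beta)\beta .$$
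By (2), these two weights agree modulo $\delta$. So $Y$ and $Z'$ have the same core, and $Z'$ is the partition $Z$ of Step 2. Step 3 is exactly the inverse of (5). This proves the claim.

Thus insertion is $\Phi$ written in Lusztig coordinates. It is bijective by Lemma 3, and part 1 follows by induction on $\ell$.

The height of the final datum is the number of operators $e_i$ needed to raise $X_1\otimes\dots\otimes X_\ell$ to a highest weight element. It equals $\sum|X_k|$ exactly when that element is $\varnothing\otimes\dots\otimes\varnothing$. By conservation of size, $\sum|X_k|$ is this height plus the total size of the exits. This proves part 2. Part 3 follows from parts 1 and 2 and bijectivity. ∎
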